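\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\Cal}{\mathfrak{Cal}}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ker}{\operatorname{Ker}}
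\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ran}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}

\title{A Short Construction of the Higher Kac-Moody Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaad, Nest and Wolfson proved that a group acting on a bipolarised Hilbert space carries a canonical cohomology class of degree 3, and that this class is non-trivial for the smooth double loop group of $\cc^*$. The class comes from an action on a coproduct category of determinant lines. We give a short, self-contained proof of their theorem in its full generality. A family of operators is made Fredholm by adjoining a common border, and a single conjugation identity shows that the quotients of the resulting determinant lines form a category which does not depend on the border. The coproducts and the group action are then formal, no base point is needed, and non-triviality reduces to the index of a shift. We also check that the construction reproduces the original one, signs included.
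\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bipolarisations and higher central extensions}
Let $G$ be a group and let $\alpha$ be a representation of $G$ by bounded invertible operators on a separable Hilbert space $\cH$. A projection which is fixed by $G$ up to Hilbert-Schmidt operators produces a central extension of $G$ by $\cc^*$, and for loop groups this is the Kac-Moody extension, \cite[Chapter 6]{PS}. Kaad, Nest and Wolfson \cite{KNW} found the corresponding statement for two projections. The purpose of this paper is to give a simpler proof of their result.

We write $\equiv$ for equality modulo trace class operators, and $P_g := \alpha(g)P\alpha(g)^{-1}$ for an operator $P$ on $\cH$.

\begin{definition}[\cite{KNW}]
Two bounded idempotents $P,Q$ on $\cH$ form a \emph{bipolarisation} of $\alpha$ if
\[
[P_g,Q_u] \equiv 0 \quad \text{and} \quad (P_g-P_h)(Q_u-Q_v) \equiv 0 \qquad \text{for all } g,h,u,v \in G \, .
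\]
\end{definition}

The basic example is the group $C^\infty(\TT^2)^*$ acting on $L^2(\TT^2)$ by multiplication. Here $P$ and $Q$ project onto the closed spans of the monomials $z_1^mz_2^n$ with $m \geq 0$ and with $n \geq 0$, respectively. For commuting elements $g,h,k$ of a group, $\{g,h,k\}$ denotes the homology class of the alternating sum of the six permutations of $(g,h,k)$.

\begin{theorem}[{\cite[Theorem 1.2, Theorem 13.8 and Corollary 14.6]{KNW}}]\label{t:A}
A bipolarisation determines a class $[c] \in H^3(G,\cc^*/\{\pm 1\})$. For $G = C^\infty(\TT^2)^*$ and a constant $\zeta \in \cc^*$ one has $\langle [c],\{z_1,z_2,\zeta\}\rangle = \pm\zeta$, so the class is non-trivial.
\end{theorem}

Squaring identifies $\cc^*/\{\pm 1\}$ with $\cc^*$, and $H^3(G,\cc^*)$ classifies crossed sequences $1 \to \cc^* \to N \to E \to G \to 1$ with trivial action on $\cc^*$ up to equivalence, \cite[Section IV.5]{Br}. Thus $[c]$ is a higher central extension of $G$. Its algebraic predecessors, for formal double loop groups, are due to Arkhipov and Kremnizer \cite{AK} and to Frenkel and Zhu \cite{FZ}.

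\subsection{Coproduct categories from representations of a ring}
Theorem \ref{t:A} is an application of a more general result, whose setting is as follows.

\begin{assu}\label{a:main}
We are given a unital ring $R$, a two-sided ideal $I$, an idempotent $p_0 \in R$ and a non-empty family $\{\pi_\la\}_{\la\in\La}$ of possibly non-unital representations of $R$ by bounded operators on $\cH$. The group $G$ acts on $\cH$ through $\alpha$, on $R$ by automorphisms and on $\La$ by permutations. For all $x \in R$, $i \in I$, $g \in G$ and $\la,\mu,\nu \in \La$ we require:
\begin{enumerate}
\item $\pi_\la(x)\pi_\mu(1) \equiv \pi_\la(1)\pi_\mu(x)$;
\item $\pi_\la(i)\pi_\mu(1)\pi_\nu(1) \equiv \pi_\la(i)\pi_\nu(1)$;
\item $gi \in I$, $gp_0 - p_0 \in I$ and $\alpha(g)\pi_\la(x)\alpha(g)^{-1} = \pi_{g\la}(gx)$.
\end{enumerate}
\end{assu}

Let $X$ be the set of idempotents in $p_0 + I$. Put $H_\la := \pi_\la(1)\cH$, write $p$ for the operator $\pi_\la(p)$ on $H_\la$, and let $T_{\mu\la} \colon H_\la \to H_\mu$ be the restriction of $\pi_\mu(1)$. With $T := T_{\mu\la}$ and $S := T_{\la\mu}$, define for $p,q \in X$
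\begin{equation}\label{eq:F}
\Omega := \begin{pmatrix} 1-ST & S \\ 2T-TST & TS-1 \end{pmatrix} , \qquad
F(\la,\mu)(p,q) := (q \op p)\,\Omega \colon pH_\la \op qH_\mu \to qH_\la \op pH_\mu \, .
\end{equation}
The operators $F(\la,\mu)(p,q)$ are Fredholm, and $|\cdot|$ denotes the graded determinant line. Coproduct categories are recalled in Section \ref{s:cocycle}. The main result of \cite{KNW} reads:

\begin{theorem}[{\cite[Theorem 1.8 and Theorem 12.4]{KNW}}]\label{t:B}
Under Assumption \ref{a:main} there is a coproduct category $\fH$ on the set $X$, with a strict action of $G$, in which $\fH(p,q)$ has object set $\La$ and morphism lines
\[
\fH(p,q)(\la,\mu) \cong |F(\la,\mu)(p,p_0)| \ot |F(\la,\mu)(p_0,q)| \, .
\]
The composition, the coproducts and the action are given by the formulae of \cite[Sections 9--12]{KNW}. The action determines a class in $H^3(G,\cc^*/\{\pm 1\})$.
\end{theorem}

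\subsection{Bordered operators and relation to earlier work}
The only earlier proof known to us is the original one. There the composition is defined by a formula involving the base point $p_0$, and associativity has to be verified. Since $G$ moves $p_0$, one also needs a change-of-base-point isomorphism, whose functoriality is proved through dual, symmetrised, binary and ternary versions of it, \cite[Sections 15 and 16]{KNW}.

We start instead from the compression of $T_{\mu\la}$ to a map $pH_\la \to pH_\mu$. It need not be Fredholm, but its failure to be so is the same for all $p \in X$. It can therefore be completed to a Fredholm operator $v_p$ by adding a matrix which is independent of $p$. We call the family $v = (v_p)$ a \emph{border}, and we work with all borders at once. They form a groupoid, so the lines $|v_p| \ot |v_q^{-1}|$ compose associatively. Two borders differ by a \emph{loop} $u$, that is, a border with $\la = \mu$, and for a loop the line $|u_p|$ is visibly independent of $p$. What has to be proved is that this independence is preserved by conjugation. This is Proposition \ref{p:key}, and it replaces all the verifications mentioned above.

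Several ingredients are borrowed. Coproduct categories, their $3$-cocycles, the matrix $\Omega$ and the passage from a bipolarisation to a ring come from \cite{KNW}. So do two devices involving the complementary idempotent $1-p$: stabilising by it, and completing $F$ by the operator built from it, see \cite[Sections 9.2 and 15.1]{KNW}. Bordering an operator is the classical Grushin method, \cite{SZ}, though our borders are infinite dimensional. The description of determinant lines by invertible trace class perturbations goes back to Pressley and Segal, \cite{PS,Se}, see also \cite{Sc}. It has the perturbation isomorphism of Carey and Pincus \cite{CP,KN} built in. The sign rule in Lemma \ref{l:sign} is the usual one for graded determinants, \cite{KM}. What is added here is the groupoid of borders and the descent from it, together with the shortcut to non-triviality in Section \ref{s:nontriv}. We use definitions from \cite{KNW}, but none of its results.

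\subsection{The structure of the paper}
Sections \ref{s:det} and \ref{s:cocycle} treat determinant lines and $3$-cocycles. Sections \ref{s:border}--\ref{s:main} contain the construction and the proof of Theorem \ref{t:B}. Theorem \ref{t:A} is proved in Sections \ref{s:bipol} and \ref{s:nontriv}. The proof that our structure maps agree with the formulae of \cite{KNW} is postponed to Section \ref{s:compare}. It plays no role in the existence or the non-triviality of the class.

\section{Determinants of operators modulo trace class}\label{s:det}
Hilbert spaces are separable and may be finite dimensional. Direct sums are topological, not necessarily orthogonal, and we reorder summands without comment. Besides elementary Fredholm theory we use the following properties of the Fredholm determinant, \cite[Chapter 3]{Si}. It is a homomorphism from the group of invertible operators $A \equiv 1$ to $\cc^*$, it extends the finite dimensional determinant, and it is unchanged by conjugation with bounded isomorphisms and by the addition of an identity summand.

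Let $\Cal$ be the category of Hilbert spaces and bounded operators modulo trace class. Its isomorphisms are the classes of Fredholm operators. Let $\delta = (\delta_1,\delta_2,\ldots)$ be the standard basis of $\ell^2$ and let $s$ be the class of the shift $\delta_k \mapsto \delta_{k+1}$, an isomorphism of index $-1$.

\begin{definition}
Let $u \colon H \to H'$ be an isomorphism in $\Cal$. A \emph{frame} of $u$ is an invertible operator $H \op \ell^2 \to H' \op \ell^2$ whose class is $u \op s^{\ind u}$. The \emph{determinant line} $|u|$ is spanned by symbols $[A]$, one for each frame, subject to
\begin{equation}\label{eq:rel}
[A] = \det(BA^{-1})\,[B] \, .
\end{equation}
Its vectors $a$ are given the degree $\ep(a) := \ind u$.
\end{definition}

Frames exist because $u \op s^{\ind u}$ has index zero, and $|u|$ is one-dimensional because $\det$ is multiplicative. A product of frames is a frame. By conjugation invariance of $\det$, the rule $[A'][A] := [A'A]$ defines a bilinear product $|u'| \times |u| \to |u'u|$. It is associative, and a non-zero vector $a \in |u|$ has an inverse $a^{-1} \in |u^{-1}|$.

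An invertible operator $U \colon H \to H'$ gives the vector $[U] := [U \op 1_{\ell^2}]$ of degree zero. Adding the identity of a space $L$ to each frame gives the \emph{stabilisation} isomorphism $|u| \to |u \op 1_L|$, written $a \mapsto a \op 1_L$. It respects products, and stabilising by $L$ and then by $L'$ is the same as stabilising by $L \op L'$.

\begin{lemma}\label{l:sign}
Let $a \in |u|$, $b \in |v|$ and $\zeta \in \cc^*$. Then
\begin{enumerate}
\item $(1 \op b)(a \op 1) = (-1)^{\ep(a)\ep(b)}\,(a \op 1)(1 \op b)$ in $|u \op v|$;
\item $[\zeta]\,a\,[\zeta]^{-1} = \zeta^{\ep(a)}a$, where $[\zeta]$ refers to the scalar operators on the target and the source of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi$ be a $\cc^*$-valued function on the isomorphisms of $\Cal$ which is multiplicative, unchanged by stabilisation, and equal to $1$ in index zero. After stabilisation, two isomorphisms of the same index act between infinite dimensional spaces, and then they differ by factors of index zero on the two sides. Hence $\chi$ factors through the index, and $\chi(u) = \chi(o)^{\ind u}$ for the map $o \colon \cc \to 0$.

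The ratio of the two sides of (1) is such a function of $u$ and of $v$, and the ratio of $[\zeta]a[\zeta]^{-1}$ to $a$ is such a function of $u$. For the last of the three conditions, note that in index zero we may take $a = [U]$ with $U$ invertible, and then the frames in question are equal. So it is enough to treat $u = v = o$, with the frame $A(x;\xi) = (x,\xi_1,\xi_2,\ldots)$. The two products in (1) are then given by $(x,y;\xi) \mapsto (y,x,\xi_1,\ldots)$ and $(x,y;\xi) \mapsto (x,y,\xi_1,\ldots)$, which differ by a transposition. In (2) we get $[A(\zeta^{-1} \op 1)] = \zeta[A]$ by \eqref{eq:rel}.
\end{proof}

\section{The group $3$-cocycle of an action on a coproduct category}\label{s:cocycle}
The definitions in this section are those of \cite[Section 8]{KNW}. A \emph{category of graded lines} is a non-empty category whose morphism sets are $\zz$-graded complex lines, such that composition induces degree preserving isomorphisms $\mathrm{Mor}(a,a') \ot \mathrm{Mor}(a',a'') \to \mathrm{Mor}(a,a'')$. In particular, all non-zero morphisms are invertible. A functor is \emph{linear} if it acts on morphisms by isomorphisms of graded lines. The \emph{graded tensor product} of two such categories has objects $a \ot b$, and its morphisms compose by
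\[
(\xi' \ot \eta') \circ (\xi \ot \eta) = (-1)^{\ep(\eta)\ep(\xi')}\,(\xi' \circ \xi) \ot (\eta' \circ \eta) \, .
\]

\begin{definition}
A \emph{coproduct category} on a non-empty set $X$ consists of categories of graded lines $\fH(p,q)$ and linear functors $\De_r \colon \fH(p,q) \to \fH(p,r) \ot \fH(r,q)$, for $p,q,r \in X$, with $(\id \ot \De_{r'})\De_r = (\De_r \ot \id)\De_{r'}$. A \emph{strict action} of $G$ consists of an action on $X$ and linear functors $g \colon \fH(p,q) \to \fH(gp,gq)$ which obey the group law and satisfy $\De_{gr}\,g = (g \ot g)\De_r$.
\end{definition}

Given a strict action, choose $x \in X$, objects $a_g$ of $\fH(x,gx)$ and isomorphisms $\beta_{g,h} \colon \De_{gx}(a_{gh}) \to a_g \ot g(a_h)$. Define $c(g,h,k) \in \cc^*$ by
\begin{equation}\label{eq:c}
\big(\id \ot g(\beta_{h,k})\big) \circ (\id \ot \De_{ghx})(\beta_{g,hk}) = c(g,h,k) \cdot (\beta_{g,h} \ot \id) \circ (\De_{gx} \ot \id)(\beta_{gh,k}) \, .
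\end{equation}

\begin{prop}\label{p:cocycle}
Modulo $\pm 1$, the function $c$ is a $3$-cocycle, and its class $[c] \in H^3(G,\cc^*/\{\pm 1\})$ does not depend on the choices.
\end{prop}
\begin{proof}
This is the standard pentagon argument. Let $N_n$ be the set of families, indexed by $0,\ldots,n$, of elements $x_i \in X$, objects $a_{ij}$ of $\fH(x_i,x_j)$ for $i<j$, and isomorphisms $\beta_{ijk} \colon \De_{x_j}(a_{ik}) \to a_{ij} \ot a_{jk}$ for $i<j<k$. Omitting an index gives $G$-equivariant face maps $N_n \to N_{n-1}$.

Given such a family, a triangulation $\tau$ of the polygon with vertices $0,\ldots,n$ yields an isomorphism $\beta_\tau$ from the iterated coproduct of $a_{0n}$ to $a_{01} \ot \cdots \ot a_{n-1,n}$. Starting from the side $0n$, one applies for each triangle $ijk$ the image of $\beta_{ijk}$ under the coproducts at the other vertices between $i$ and $k$. Morphisms in different tensor factors commute up to sign, so $\beta_\tau$ is well defined up to sign. We name a triangulation by its diagonals and define the $G$-invariant function $C \colon N_3 \to \cc^*/\{\pm 1\}$ by $\beta_{\{13\}} = C \cdot \beta_{\{02\}}$. Since the coproducts are linear functors, replacing the diagonal $ik$ of a quadrilateral $ijkl$ by $jl$ multiplies $\beta_\tau$ by the value $C_{ijkl}$ of $C$ on that face. For $n = 4$ the two routes
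\[
\{02,03\} \to \{13,03\} \to \{13,14\} \to \{24,14\} \quad \text{and} \quad \{02,03\} \to \{02,24\} \to \{14,24\}
\]
give $C_{0123}C_{0134}C_{1234} = C_{0234}C_{0124}$. Thus $C$ is a cocycle.

For a non-empty free $G$-set $Y$, the complex $\zz[Y^{\bullet+1}]$ is a free resolution of $\zz$. An equivariant map $Y^{\bullet+1} \to N_\bullet$ commuting with faces amounts to a choice of $x$, $a$ and $\beta$ on orbit representatives in $Y$, $Y^2$ and $Y^3$. There is no constraint, and such choices always exist. For $Y = G$ they are the choices made above, and the pull-back of $C$ takes the value $c(g,h,k)$ at $(e,g,gh,ghk)$. So $c$ is a cocycle. Two sets of choices extend to a single one for $Y = G \sqcup G$. The two inclusions of $G$ into $Y$ induce homotopic maps of free resolutions, so the two classes agree.
\end{proof}

\section{Borders and loops}\label{s:border}
We first isolate the part of Assumption \ref{a:main} that is used.

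\begin{definition}
A \emph{system} consists of non-empty sets $\La$ and $X$, Hilbert spaces $H_\la$, bounded operators $T_{\mu\la} \colon H_\la \to H_\mu$ and, for each $p \in X$, a bounded idempotent on each $H_\la$, again written $p$, such that
\begin{equation}\label{eq:sys}
T_{\la\la} \equiv 1 \, , \qquad pT_{\mu\la} \equiv T_{\mu\la}p \, , \qquad (p-q)(T_{\nu\mu}T_{\mu\la} - T_{\nu\la}) \equiv 0
\end{equation}
for all $\la,\mu,\nu \in \La$ and $p,q \in X$. An \emph{action} of $G$ consists of actions on $\La$ and $X$ and bounded isomorphisms $g \colon H_\la \to H_{g\la}$ which obey the group law and conjugate $p$ to $gp$ and $T_{\mu\la}$ to $T_{g\mu,g\la}$.
\end{definition}

Assumption \ref{a:main} gives a system with an action of $G$, as described before \eqref{eq:F}. Replacing every idempotent $p$ of a system by $1-p$ gives another system, which we call the \emph{complementary} one.

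Fix a system. In this section, identities between operators are read in $\Cal$, and a map between direct summands is identified with its extension by zero.

\begin{definition}
Let $L$ and $L'$ be auxiliary Hilbert spaces. A morphism $x \colon H_\la \op L \to H_\mu \op L'$ in $\Cal$ is \emph{constant} if $(p \op 1)x = x = x(p \op 1)$ for all $p \in X$. A \emph{border} from $(\la,L)$ to $(\mu,L')$ is a family of morphisms
\[
v_p = (T_{\mu\la}p \op 0) + x \colon pH_\la \op L \to pH_\mu \op L' \, , \qquad p \in X \, ,
\]
with one and the same constant $x$.
\end{definition}

\begin{lemma}\label{l:border}
Borders form a category under $(v'v)_p := v'_pv_p$. For each $r \in X$, the family $p \mapsto F(\la,\mu)(p,r)$ of \eqref{eq:F} is an isomorphism in this category from $(\la,rH_\mu)$ to $(\mu,rH_\la)$, with inverse $p \mapsto F(\la,\mu)(r,p)$.
\end{lemma}
\begin{proof}
The identity is the border with $x = 0 \op 1$. Suppressing the summands $0$, we have
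\[
(T_{\nu\mu}p + x')(T_{\mu\la}p + x) = T_{\nu\la}p + (T_{\nu\mu}T_{\mu\la} - T_{\nu\la})p + T_{\nu\mu}x + x'T_{\mu\la} + x'x \, .
\]
By \eqref{eq:sys}, each of the last four terms is independent of $p$ and constant.

Multiplying out gives $\Omega^2 = 1$. By \eqref{eq:sys}, the entries of $\Omega$ commute with the idempotents and the diagonal entries are annihilated by $p-r$. Hence $\Omega(p \op r) = (r \op p)\Omega$, so that $F(\la,\mu)(p,r)$ and $F(\la,\mu)(r,p)$ are mutually inverse. With the auxiliary summands written last, they are
\begin{equation}\label{eq:Fborder}
\begin{pmatrix} Tp + T(1-ST)r & (TS-1)r \\ (1-ST)r & Sr \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix} Sp & (1-ST)r \\ (TS-1)r & (2T-TST)r \end{pmatrix} .
\end{equation}
Removing $Tp$ and $Sp$ leaves constant morphisms, since $(1-ST)r$ and $(TS-1)r$ do not depend on $r$.
\end{proof}

\begin{notation}\label{n:sharp}
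Fix an infinite dimensional Hilbert space $K$. Let $\fV$ be the groupoid with objects $\La$ in which $\fV(\la,\mu)$ is the set of invertible borders from $(\la,K)$ to $(\mu,K)$. Given an invertible border $v$ from $(\la,L)$ to $(\mu,L')$ and $a \in |v_p|$, choose bounded isomorphisms $j \colon L \op K \to K$ and $j' \colon L' \op K \to K$ and put
\[
v^\sharp := (1 \op j')(v \op 1_K)(1 \op j)^{-1} \in \fV(\la,\mu) \, , \qquad a^\sharp := [1 \op j'](a \op 1_K)[1 \op j]^{-1} \in |v^\sharp_p| \, .
\]
\end{notation}

By Lemma \ref{l:border}, every set $\fV(\la,\mu)$ is therefore non-empty.

A \emph{loop} at $\la$ is an invertible border $u$ with $\mu = \la$. In this case $u_p = (p \op 0) + x$, so the isomorphism
\[
\bar u := u_p \op 1_{(1-p)H_\la} = (1_{H_\la} \op 0) + x
\]
does not depend on $p$. For $t \in |\bar u|$ we let $t_p \in |u_p|$ be the vector whose stabilisation is $t$. Clearly $(t't)_p = t'_pt_p$. The whole construction rests on the following fact.

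\begin{prop}[{\bf Conjugation of loops}]\label{p:key}
Let $v \in \fV(\la,\mu)$, $u \in \fV(\la,\la)$ and $u' := vuv^{-1}$. For each $t \in |\bar u|$ there is a vector $t' \in |\bar u'|$ such that
\[
a\,t_p = (-1)^{\ep(a)\ep(t)}\,t'_p\,a \qquad \text{for all } p \in X \text{ and } a \in |v_p| \, .
\]
\end{prop}
\begin{proof}
Write $v_p = T_{\mu\la}p + x$, and choose an invertible border for the complementary system,
\[
w_p = T_{\mu\la}(1-p) + y \colon (1-p)H_\la \op K \to (1-p)H_\mu \op K \, .
\]
The isomorphism
\[
z := v_p \op w_p = T_{\mu\la} + x + y \colon H_\la \op K \op K \to H_\mu \op K \op K
\]
does not depend on $p$. It conjugates $\bar u \op 1_K = u_p \op 1$ to $u'_p \op 1 = \bar u' \op 1_K$. Define $t'$ by
\[
f\,(t \op 1_K)\,f^{-1} = (-1)^{\ep(f)\ep(t)}\,t' \op 1_K \, ,
\]
where $f \in |z|$ is non-zero. As $|z|$ is a line, $t'$ does not depend on $f$. Given $p$ and a non-zero $a \in |v_p|$, we may thus take $f = (1 \op b)(a \op 1)$ with $b \in |w_p|$. By Lemma \ref{l:sign} (1), the left hand side then equals $(-1)^{\ep(b)\ep(t)}\,at_pa^{-1} \op 1$. The right hand side is $(-1)^{(\ep(a)+\ep(b))\ep(t)}\,t'_p \op 1$, and the claim follows.
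\end{proof}

\section{The coproduct category associated to a system}\label{s:cat}
Let $p,q \in X$. For a border $v \in \fV(\la,\mu)$ and non-zero vectors $a \in |v_p|$ and $b \in |v_q|$, we write
\[
a/b := a \ot b^{-1} \in |v_p| \ot |v_q^{-1}| \, , \qquad \ep(a/b) = \ep(a) - \ep(b) \, ,
\]
and call this a \emph{fraction over $v$}. Let $\fE(p,q)$ have the objects $\La$ and, as morphisms from $\la$ to $\mu$, the pairs consisting of a border $v \in \fV(\la,\mu)$ and a fraction over $v$. Composition is defined by
\begin{equation}\label{eq:comp}
(a'/b') \circ (a/b) := (-1)^{\ep(b)\ep(a'/b')}\,a'a/b'b \, .
\end{equation}
The exponent is additive in each of the two factors, so this law is associative and $\fE(p,q)$ is a groupoid.

A loop $u$ in $\fV$ has a canonical fraction $n_u := t_p/t_q$, where $t \in |\bar u|$ is any non-zero vector. It has degree zero, so
\begin{equation}\label{eq:nu}
n_u \circ (a/b) = t_pa/t_qb \, ,
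\end{equation}
and in particular $n_{u_1} \circ n_{u_2} = n_{u_1u_2}$. For a fraction $a/b$ over $v$, Proposition \ref{p:key} gives
\[
(a/b) \circ n_u = (-1)^{\ep(t)\ep(a/b)}\,at_p/bt_q = t'_pa/t'_qb = n_{vuv^{-1}} \circ (a/b) \, .
\]
The fractions $n_u$ thus form a normal subgroupoid of $\fE(p,q)$.

\begin{definition}
The category $\fH(p,q)$ is obtained from $\fE(p,q)$ by identifying $n_u \circ \xi$ with $\xi$ for all loops $u$, and adjoining zero morphisms. For $r \in X$ we put
\[
\De_r(\la) := \la \ot \la \, , \qquad \De_r(a/b) := (a/f) \ot (f/b) \, ,
\]
where $a/b$ is a fraction over $v$ and $f \in |v_r|$ is any non-zero vector.
\end{definition}

\begin{theorem}\label{t:cat}
The pair $(\fH,\De)$ is a coproduct category on $X$. For every $v \in \fV(\la,\mu)$, the map $|v_p| \ot |v_q^{-1}| \to \fH(p,q)(\la,\mu)$ is an isomorphism of graded lines.
\end{theorem}
\begin{proof}
The group $\fV(\mu,\mu)$ acts freely and transitively on the non-empty set $\fV(\la,\mu)$. Each class of fractions therefore has exactly one representative over each $v$. The maps \eqref{eq:nu} between representatives are linear and preserve degrees. This makes $\fH(p,q)(\la,\mu)$ a graded line and proves the second claim. By \eqref{eq:comp}, $\fH(p,q)$ is a category of graded lines.

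Over a fixed border, $\De_r$ is an isomorphism of graded lines, independent of $f$. It passes to the quotient because $\De_r(t_pa/t_qb) = (t_pa/t_rf) \ot (t_rf/t_qb)$. It preserves identities. The composite $\De_r(a'/b') \circ \De_r(a/b)$ is $(a'a/f'f) \ot (f'f/b'b)$ times the sign with exponent
\[
\ep(f/b)\,\ep(a'/f') + \ep(f)\,\ep(a'/f') + \ep(b)\,\ep(f'/b') \, .
\]
Modulo $2$ this is $\ep(b)\ep(a'/b')$, so $\De_r$ is a functor. Finally, both $(\id \ot \De_{r'})\De_r$ and $(\De_r \ot \id)\De_{r'}$ send $a/b$ to $(a/f) \ot (f/h) \ot (h/b)$, where $h \in |v_{r'}|$ is non-zero.
\end{proof}

\section{Group actions and main result}\label{s:main}

\begin{theorem}\label{t:action}
An action of $G$ on a system induces a strict action on $\fH$, and hence determines a class $[c] \in H^3(G,\cc^*/\{\pm 1\})$.
\end{theorem}
\begin{proof}
Put $\hat g := g \op 1_K$. Conjugation by $\hat g$ takes constant morphisms to constant morphisms. Hence $(gv)_{gp} := \hat gv_p\hat g^{-1}$ defines an action on $\fV$, and $a \mapsto [\hat g]a[\hat g]^{-1}$ maps $|v_p|$ to $|(gv)_{gp}|$. These maps obey the group law and preserve degrees, products and stabilisations. They therefore preserve \eqref{eq:comp}, the fractions $n_u$ and the coproducts. Now apply Proposition \ref{p:cocycle}.
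\end{proof}

\begin{remark}\label{r:pull}
A system with an action can be pulled back along equivariant maps $\La' \to \La$ and $X' \to X$ of non-empty $G$-sets. Invertible borders and loops pull back to invertible borders and loops. By Theorem \ref{t:cat}, the lines and structure maps of the new system are thus those of the old one. Choices for the new system map to choices for the old one with the same cocycle \eqref{eq:c}, so the two systems have the same class.
\end{remark}

Return to Assumption \ref{a:main}. For $r \in X$, Lemma \ref{l:border} and Theorem \ref{t:cat} give isomorphisms
\[
\iota_r \colon |F(\la,\mu)(p,r)| \ot |F(\la,\mu)(r,q)| \to \fH(p,q)(\la,\mu) \, , \qquad a \ot b^{-1} \mapsto a^\sharp/b^\sharp \, .
\]
The lines on the left are the morphism lines of \cite{KNW} for the base point $r$. There an element $g$ acts by conjugation, which moves the base point from $p_0$ to $gp_0$, followed by a change of base point from $gp_0$ to $p_0$.

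\begin{prop}\label{p:compare}
Under the maps $\iota_r$, the composition and the coproducts of \cite{KNW} become those of $\fH$, conjugation by $g$ becomes the action of Theorem \ref{t:action}, and each change of base point becomes the identity.
\end{prop}

The proof is given in Section \ref{s:compare}. Theorem \ref{t:B} is the combination of Theorem \ref{t:cat}, Theorem \ref{t:action} and Proposition \ref{p:compare}.

\section{Group cocycles from bipolarised representations}\label{s:bipol}
We need a well known lifting property.

\begin{lemma}\label{l:idem}
If $A$ is a bounded operator with $A^2 \equiv A$, then there is a bounded idempotent $E$ with $E \equiv A$.
\end{lemma}
\begin{proof}
Since $A^2 - A$ is compact, the spectrum of $A$ is countable, and it misses a line $\operatorname{Re} z = \rho$ with $0 < \rho < 1$. Let $f$ be $0$ to the left of this line and $1$ to the right. Then $f(z) - z = (z^2-z)h(z)$ with $h$ holomorphic off the line. So $E := f(A)$ is an idempotent and $E - A = (A^2-A)h(A) \equiv 0$.
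\end{proof}

Let $(P,Q)$ be a bipolarisation of $\alpha$. Let $R$ be the unital ring freely generated by idempotents $q_u$, $u \in G$, with the action $gq_u := q_{gu}$. Let $I$ be the ideal generated by the differences $q_u - q_v$, and put $p_0 := q_e$. Let $\La$ be the set of all representations $\pi$ of $R$ on $\cH$ such that, for some $g \in G$,
\[
\pi(1) = P_g \quad \text{and} \quad \pi(q_u) \equiv P_gQ_u \quad \text{for all } u \in G \, .
\]
The group acts on $\La$ by $(g\pi)(x) := \alpha(g)\pi(g^{-1}x)\alpha(g)^{-1}$.

\begin{theorem}\label{t:bipol}
These data satisfy Assumption \ref{a:main}. A bipolarisation thus determines a class $[c] \in H^3(G,\cc^*/\{\pm 1\})$.
\end{theorem}
\begin{proof}
Lemma \ref{l:idem}, applied to each operator $PQ_uP$ on $P\cH$, shows that $\La$ is non-empty. Condition (3) holds by construction. Let $\theta$ be the unital representation of $R$ with $\theta(q_u) = Q_u$. Modulo trace class, each $P_g$ commutes with $\theta(R)$, and $P_g\theta(i) \equiv P\theta(i)$ for $i \in I$. Moreover $\pi(x) \equiv \pi(1)\theta(x)$ for $\pi \in \La$, since this holds on generators. Hence both sides of (1) are congruent to $\pi_\la(1)\pi_\mu(1)\theta(x)$, and both sides of (2) are congruent to $P\theta(i)$.
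\end{proof}

The index set used in \cite[Section 13]{KNW} maps equivariantly to $\La$ by $\la \mapsto \pi_\la$. By Remark \ref{r:pull}, it gives the same class.

\subsection{Double loop groups}
Let $\Gamma$ be a Lie group with a smooth representation on a Hilbert space $V$ of finite dimension $d \geq 1$. The group $C^\infty(\TT^2,\Gamma)$ acts on $\cH := L^2(\TT^2) \ot V$ by multiplication. Let $P$ and $Q$ be the projections from the introduction, tensored with $1_V$.

\begin{prop}\label{p:loop}
The pair $(P,Q)$ is a bipolarisation of this representation.
\end{prop}
\begin{proof}
We use the Fourier estimate of \cite[Section 13.1]{KNW}. For $n,m \in \zz^2$, the operators $[P,z^n][Q,z^m]$ and $[[P,z^n],Q]$ on $L^2(\TT^2)$ have norm at most $1$ and ranks $|n_1m_2|$ and $|n_1n_2|$, as one sees on the basis of monomials. Fourier coefficients of smooth functions decay rapidly, so $[P,g][Q,u] \equiv 0$ and $[[P,g],Q] \equiv 0$ for all smooth matrix valued functions $g,u$. For invertible $g,u$ we get, using $[P,Q] = 0$,
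\[
(P_g-P)(Q_u-Q) = g[P,g^{-1}][u,Q]u^{-1} \equiv 0 \, , \qquad [P_g,Q] = [[g,P],Q]g^{-1} + [g,P][g^{-1},Q] \equiv 0 \, .
\]
Taking differences in the first relation and conjugating the second completes the proof.
\end{proof}

The same proof applies to the smooth units of the noncommutative $2$-torus, whose monomials send $z^k$ to $z^{k+n}$ times a scalar of modulus one.

\section{Non-triviality on double loop groups}\label{s:nontriv}
We keep the notation of Proposition \ref{p:loop}. Suppose that scalar multiplication on $V$ factors through a homomorphism of Lie groups $\cc^* \to \Gamma$. Then $C^\infty(\TT^2,\Gamma)$ contains the group $M \cong \cc^* \times \zz^2$ of monomials $g = g_0z_1^{g_1}z_2^{g_2}$. The case $\Gamma = \cc^*$, $V = \cc$ of the next result completes the proof of Theorem \ref{t:A}.

\begin{theorem}\label{t:nontriv}
The restriction of $[c]$ to $M$ is represented by $(g,h,k) \mapsto g_0^{\,dh_1k_2}$. In particular, $\langle [c],\{z_1,z_2,\zeta\}\rangle = \pm\zeta^d$ for all $\zeta \in \cc^*$.
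\end{theorem}

Put $P^{(m)} := z_1^mPz_1^{-m}$ and $Q^{(n)} := z_2^nQz_2^{-n}$. These projections all commute. We obtain a system with $\La = X = \zz$ by taking $H_m := P^{(m)}\cH$, the idempotents $Q^{(n)}$, and $T_{m'm} := P^{(m')}|_{H_m}$. A monomial $g$ acts on it by multiplication, translating $\La$ by $g_1$ and $X$ by $g_2$.

In Theorem \ref{t:bipol} there is a representation $\pi$ with $\pi(1) = P$ and $\pi(q_u) = PQ_u$ for all $u \in M$. The pull-back of the system of that theorem along $g \mapsto g\pi$ and $u \mapsto q_u$, for $g,u \in M$, equals the pull-back of the present system along $g \mapsto g_1$ and $u \mapsto u_2$. By Remark \ref{r:pull}, we may compute with the present system.

\begin{lemma}\label{l:degree}
The line $\fH(n,n')(m,m')$ has degree $d(m'-m)(n'-n)$. A constant $\zeta \in M$ acts on a morphism $\xi$ by $\xi \mapsto \zeta^{\ep(\xi)}\xi$.
\end{lemma}
\begin{proof}
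Degrees add under composition, so we may take $m' = m+1$. Then $S$ is the inclusion of $H_{m+1}$ in $H_m$, $TS = 1$, and $1 - ST$ is the projection $\Pi := P^{(m)} - P^{(m+1)}$. By \eqref{eq:F}, the operator $F(m,m+1)(n,0)$ is the direct sum of two identity operators and $Q^{(0)} \colon \Pi Q^{(n)}\cH \to \Pi Q^{(0)}\cH$. Its index is $-dn$, so the line has degree $-dn + dn'$.

The constant $\zeta$ fixes $\La$ and $X$, and acts through conjugation by $\zeta \op 1_K = u \cdot \zeta$, where $u := 1 \op \zeta^{-1}1_K$. Now $u$ is a loop with $n_u = [u_n]/[u_{n'}]$, so conjugation by it is trivial in $\fH$. By Lemma \ref{l:sign} (2), conjugation by the scalar $\zeta$ multiplies $a/b$ by $\zeta^{\ep(a)-\ep(b)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nontriv}]
Write $\bar g := z_1^{g_1}z_2^{g_2}$. In \eqref{eq:c} take $x = 0$ and $a_g = 0$. Then $\beta_{h,k}$ is a morphism from $0 \ot 0$ to $0 \ot h_1$ in $\fH(0,h_2) \ot \fH(h_2,h_2+k_2)$, and we choose it to depend only on $\bar h$ and $\bar k$. By Lemma \ref{l:degree} it has degree $dh_1k_2$, and $g(\beta_{h,k}) = g_0^{\,dh_1k_2}\,\bar g(\beta_{h,k})$. No other term of \eqref{eq:c} involves $g_0$, $h_0$ or $k_0$, so
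\[
c(g,h,k) = g_0^{\,dh_1k_2} \cdot c(\bar g,\bar h,\bar k) \, .
\]
Modulo $\pm 1$, the last factor is pulled back from a $3$-cocycle on $\zz^2$. It is a coboundary, since $\zz^2$ has cohomological dimension two. Among the permutations of $(z_1,z_2,\zeta)$, only the even permutation $(\zeta,z_1,z_2)$ contributes to the first factor, and it contributes $\zeta^d$.
\end{proof}

\section{Proof of the comparison with the original construction}\label{s:compare}
It remains to prove Proposition \ref{p:compare}. This is a matter of rewriting the definitions of \cite{KNW} in our notation.

\subsection{Torsion, perturbation and stabilisation}
In \cite{KNW}, the determinant line of a Fredholm operator $A$ is $\bigwedge^{\mathrm{top}}\Ker A \ot (\bigwedge^{\mathrm{top}}\Coker A)^*$. Choose an ordered basis $e$ of $\Ker A$, an ordered basis $f$ of a complement of $\Ran A$, and a closed complement $W$ of $\Ker A$. Let $A(e;f)$ be the frame which equals $A$ on $W$ and maps the list $(e,\delta)$ term by term to the list $(f,\delta)$. We use the same letter for a finite list and for its exterior product, and $\#e$ for its length.

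\begin{lemma}\label{l:dict}
The rule $e \ot f^* \mapsto [A(e;f)]$ identifies the line of \cite{KNW} with $|A|$. The torsion isomorphism becomes the product $a \ot b \mapsto ba$, the perturbation isomorphism becomes the identity, and the two notions of stabilisation agree.
\end{lemma}
\begin{proof}
Changing $W$, or changing $f$ by vectors in $\Ran A$, multiplies the frame by a unipotent finite rank perturbation of $1$. A linear change of the basis $e$ or $f$ rescales both sides by the same determinant, by \eqref{eq:rel}. So the rule is well defined, and it clearly respects stabilisation.

For composable $A$ and $B$, choose bases $x$ of $\Ker A$, $(x,y)$ of $\Ker BA$ and $(Ay,w)$ of $\Ker B$. Choose bases $(w,x')$ and $y'$ of complements of $\Ran A$ and $\Ran B$. By \cite[Definitions 2.6 and 3.2]{KNW}, the torsion isomorphism is
\[
x \ot (w \wedge x')^* \ot (Ay \wedge w) \ot (y')^* \mapsto (-1)^{\#x\,\#y + \#x'(\#y+\#w)}\,(x \wedge y) \ot (Bx' \wedge y')^* \, .
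\]
Take a closed complement $W$ of $\Ker BA$, and use $W + \operatorname{span} y$ and $AW + \operatorname{span} x'$ as complements for $A$ and $B$. The frames of $A$, $B$ and $BA$ then map
\[
(y,x,\delta) \mapsto (Ay,w,x',\delta) \, , \qquad (x',Ay,w,\delta) \mapsto (Bx',y',\delta) \, , \qquad (x,y,\delta) \mapsto (Bx',y',\delta) \, .
\]
The third differs from the product of the first two by exchanging $x$ with $y$ and $x'$ with $(Ay,w)$. This gives exactly the sign above.

In index zero, $A(e;f) = (A+N) \op 1$, where $N$ maps $e$ to $f$ and vanishes on $W$. The formula for the perturbation isomorphism in \cite[Example 4.4]{KNW} is then the relation \eqref{eq:rel}. In \cite[Example 4.5]{KNW}, the general case is reduced to index zero through the torsion isomorphism $|A| \ot |Z| \to |A \op Z|$, for a fixed zero map $Z$ of finite dimensional spaces. This is the torsion isomorphism of the product $(1 \op Z)(A \op 1)$, so the claim follows in every index.
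\end{proof}

\subsection{Composition and change of base point}
Let $v$ be an invertible border with arbitrary auxiliary spaces. Changing $j$ or $j'$ in Notation \ref{n:sharp} composes $a^\sharp/b^\sharp$ with the fraction $[1 \op k]/[1 \op k] = n_{1 \op k}$, for an invertible operator $k$ on $K$. The class of $a^\sharp/b^\sharp$ in $\fH$ is therefore independent of $j$ and $j'$, and we denote it by $a/b$. Three rules follow.
\begin{enumerate}
\item Stabilising $a$ and $b$ by the same auxiliary space $N$ does not change $a/b$. (Absorb an isomorphism $N \op K \cong K$ into $j$ and $j'$.)
\item Formula \eqref{eq:comp} holds for any composable invertible borders. (Use the same $j$ in the middle.)
\item For any loop $u$ and non-zero $t \in |\bar u|$, the fraction $t_p/t_q$ is the identity. (It is the class of $n_{u^\sharp}$.)
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p:compare}]
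We use Lemma \ref{l:dict} throughout.

\emph{Coproducts and conjugation.} The coproduct of \cite[Definition 10.1]{KNW} inserts in the middle of $a \ot b^{-1}$ the tensor whose product is $1$, namely $f^{-1} \ot f$. This is our coproduct. The conjugation of \cite[Section 12]{KNW} differs from our action only in that $\alpha(g)$ also acts on the auxiliary spaces, and this can be absorbed into $j$ and $j'$.

\emph{Composition.} Let $v$, $v'$ and $v''$ be the borders $F(\la,\mu)(\cdot,r)$, $F(\mu,\nu)(\cdot,r)$ and $F(\la,\nu)(\cdot,r)$, stabilised by $rH_\nu$, $rH_\la$ and $rH_\mu$, respectively. Then $u := (v'')^{-1}v'v$ is a loop at $\la$. In \cite[Section 9.2]{KNW}, the line $|u_p|$ is trivialised by stabilising it and perturbing to a fixed invertible operator, a product of three matrices of type $\Omega$. In other words, it is trivialised by $t_p$, for a vector $t \in |\bar u|$ of degree zero which does not depend on $p$. The line $|u_q^{-1}|$ is trivialised by the inverse operator, that is, by $t_q^{-1}$. Thus \cite[Definitions 9.10 and 9.11]{KNW} read
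\[
a \ot a' \mapsto a'a\,t_p^{-1} \in |v''_p| \, , \qquad (b')^{-1} \ot b^{-1} \mapsto (b'b\,t_q^{-1})^{-1} \in |(v''_q)^{-1}| \, .
\]
To compose $a \ot b^{-1}$ with $a' \ot (b')^{-1}$, one moves $b^{-1}$ past $a' \ot (b')^{-1}$ and applies these two maps. Since $\ep(t) = 0$, the result is
\[
(-1)^{\ep(b)\ep(a'/b')}\,a'a\,t_p^{-1}/b'b\,t_q^{-1} = (a'/b') \circ (a/b) \circ (t_p^{-1}/t_q^{-1}) = (a'/b') \circ (a/b) \, .
\]

\emph{Change of base point.} Let $v$ be the border $F(\la,\mu)(\cdot,r)$ stabilised by $(1-r)H_\mu$. It goes from $(\la,H_\mu)$ to $(\mu,L)$, where $L := rH_\la \op (1-r)H_\mu$. Define $\tilde v$ and $\tilde L$ in the same way from a second base point $\tilde r$. The map of \cite[Definition 11.2]{KNW} sends $a \ot b^{-1}$ to $\tilde a \ot \tilde b^{-1}$ precisely when
\begin{equation}\label{eq:base}
(b^{-1} \op 1_{pH_\mu})(a \op 1_{qH_\mu}) = (\tilde b^{-1} \op 1_{pH_\mu})(\tilde a \op 1_{qH_\mu}) \, .
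\end{equation}
In \eqref{eq:Fborder}, the first row of the first matrix and the first column of the second do not depend on $r$. So $v_p$ and $\tilde v_p$ have the same first row, and their inverses have the same first column. Hence $\tilde v_pv_p^{-1} = 1 \op k$ for an isomorphism $k \colon L \to \tilde L$ in $\Cal$, which is independent of $p$ because $\tilde vv^{-1}$ is a border. Choose a non-zero $\kappa \in |k|$ and put $\tilde a := (1 \op \kappa)a$ and $\tilde b := (1 \op \kappa)b$. Then \eqref{eq:base} holds, since $\kappa$ cancels. Rules (2) and (3), with $t = 1_{H_\mu} \op \kappa$, give $\tilde a/\tilde b = a/b$.
\end{proof}

\end{document}
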